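\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{\vspace*{-1cm}Stationary States near the Kolmogorov Flow from a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coti Zelati, Elgindi and Widmayer that the Kolmogorov flow on the square torus is a limit, in an analytic norm, of non-trivial stationary solutions of the $2d$ Euler equations. All quantitative assertions of the theorem are recovered, for any prescribed radius of analyticity.

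The stream functions solve a semilinear elliptic equation whose linear part has a kernel. We write the nonlinearity as a $3\times3$ determinant, chosen so that the solvability conditions hold identically. One application of the inverse function theorem then gives existence and analytic bounds together.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}
An ideal fluid on the square torus $\T^2=(\R/2\pi\mathbb{Z})^2$ is described by the Euler equations
\begin{equation}\label{eq:euler}
 \partial_t\Omega+U\cdot\nabla\Omega=0,\qquad U=\nabla^\perp\Psi=(-\partial_y\Psi,\partial_x\Psi),\qquad \Omega=\Delta\Psi,
\end{equation}
for its vorticity $\Omega$, velocity $U$ and stream function $\Psi$. Whether perturbations of a shear flow can all relax to shear flows depends, first of all, on which other equilibria lie nearby.

\paragraph{Stationary States.}
If $\Delta\Psi=F(\Psi)$ with $F\in C^1(\R)$, then $U\cdot\nabla\Omega=F'(\Psi)\nabla^\perp\Psi\cdot\nabla\Psi=0$, so $\Psi$ is an equilibrium of \eqref{eq:euler}. Perturbations of such states under non-degeneracy assumptions are studied in \cite{CS12,CDG21}. Near the Couette flow, all equilibria that are close in a sufficiently strong norm are shears \cite{LZ11}, and small Gevrey perturbations do converge to shears \cite{BM15}.

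The Kolmogorov flow $U_K=(\sin y,0)$, with stream function $\cos y$, behaves differently. Its linearized operator
\[
 \Lin_K=\sin y\,(1+\Delta^{-1})\partial_x
\]
has a kernel spanned by $\cos x$, $\sin x$ and the functions of $y$. Away from this kernel the linear evolution is damped \cite{WZZ20}. Nevertheless, Coti Zelati, Elgindi and Widmayer \cite{CZEW} found analytic equilibria outside the kernel that accumulate at $U_K$.

\subsection{Main Result}
Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1]{CZEW}, including its uniform bound in the Gevrey-$1$ norm $\norm{u}_{\mathcal{G}^\lambda}=\|\e^{\lambda|D|}u\|_{L^2}$. That bound is stated in \cite{CZEW} for some $\lambda>0$; here $\lambda$ is arbitrary. We write $\ip{u,v}=\int_{\T^2}uv$.

\begin{theorem}[Equilibria near the Kolmogorov flow]\label{thm:main}
Let $\lambda>0$. There are $\eps_0,M>0$ and, for each $0<\eps\leq\eps_0$, a function $\Psi_\eps\in C^\omega(\T^2)$ and an odd quintic polynomial $F_\eps$ such that
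\begin{gather}
 \Delta\Psi_\eps=F_\eps(\Psi_\eps),\label{eq:semilinear}\\
 \norm{\Psi_\eps-\cos y}_{\mathcal{G}^\lambda}\leq M\eps,\label{eq:close}\\
 \ip{\Psi_\eps,\cos x\cos 4y}=-\frac{\pi^2}{128}\,\eps^2+O(\eps^3).\label{eq:mode}
\end{gather}
In particular, $\nabla^\perp\Psi_\eps$ is a stationary Euler flow that is not a shear and whose vorticity lies outside $\ker\Lin_K$.
\end{theorem}

\begin{proof}[About the proof of Theorem \ref{thm:main} (details in Section \ref{sec:Kolmo})]
With $F(s)=-s+f(s)$, the equation reads $(1+\Delta)u=f(u)$. For functions even in each variable, it requires $f(u)$ to be orthogonal to $\cos y$ and $\cos x$. We attach to every $u$ a polynomial $f_u$ with this property, namely a fixed multiple of
\[
 s\longmapsto\det\begin{pmatrix}
 s&s^3&s^5\\
 \ip{u,\cos y}&\ip{u^3,\cos y}&\ip{u^5,\cos y}\\
 \ip{u,\cos x}&\ip{u^3,\cos x}&\ip{u^5,\cos x}
 \end{pmatrix}.
\]
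Indeed, testing $f_u(u)$ against $\cos y$ or $\cos x$ produces a repeated row. Thus $N(u)=(1+\Delta)^{-1}f_u(u)$ is a polynomial map, defined on a whole Banach algebra of analytic functions. The last row vanishes when $u$ depends only on $y$, and this forces the derivative of $N$ at $\cos y$ to have square zero. Hence $I-N$ is locally invertible, and the solutions are
\[
 \Psi_\eps=(I-N)^{-1}(\cos y+\eps\cos x).
\]
The same determinant, with its first row tested against $\cos x\cos4y$, gives \eqref{eq:mode}.
\end{proof}

\paragraph{Relation to earlier work.}
The semilinear formulation, the even symmetry, the direction $\cos x$ and the use of an odd quintic are all taken from \cite{CZEW}. In that paper, two coefficients of the quintic are found from the solvability conditions as power series in $\eps$ that depend on the unknown. Numerical bounds on their Lipschitz constants yield a contraction on a subset of $H^2$, and a separate induction on derivatives gives the analytic estimate. None of these steps is needed here.

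Nualart \cite{Nua} proved an analogue of the theorem on the rotating sphere. He, Huang and Yang \cite{HHY} adapt the method of \cite{CZEW} to $\cos5y$ with a cubic nonlinearity, again using a contraction and Lipschitz bounds for two unknown coefficients. Wang, Zhu and Zuo \cite{WZZuo} construct traveling waves near $a\cos x+b\cos y$, $a>b>0$, by applying the implicit function theorem to a system that includes the solvability conditions.

Our tools are classical. Producing orthogonality by a repeated row is the device behind the determinant formula for orthogonal polynomials \cite[Chapter II]{Sze}. Inverting a map that sends solutions into the kernel of the linear part is Kuranishi's form of the Lyapunov--Schmidt reduction \cite{Kur}, and weighted Wiener algebras are a standard way to obtain analyticity. What we add is the choice of $f_u$, which leaves no reduced equation to solve, and the observation that the resulting derivative is nilpotent.

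\subsection{Perspectives}
Replacing $s^5$ by another polynomial gives further families, in which finitely many modes $\cos x\cos ly$ with $l\neq0,2$ can be prescribed at order $\eps^2$ (Remark \ref{rem:more}). We do not attempt to describe all equilibria near $U_K$. For the general problem near states whose linearized elliptic operator has a kernel, see \cite[Section 3.2]{Elg}.

\subsection{Plan of the Article}
Section \ref{ssec:exist} constructs $\Psi_\eps$ and proves \eqref{eq:semilinear} and \eqref{eq:close}. Section \ref{ssec:nontriv} proves \eqref{eq:mode}.

\section{Stationary States near the Kolmogorov Flow}\label{sec:Kolmo}
Fix $\lambda>0$, on which all implicit constants may depend. Let $X$ be the Banach space of real cosine series
\[
 u=\sum_{k,l\geq0}[u]_{k,l}\cos kx\cos ly,\qquad \norm{u}_X:=\sum_{k,l\geq0}\e^{\lambda(k+l)}\,\bigl|[u]_{k,l}\bigr|<\infty,
\]
and let $S\subset X$ consist of the functions of $y$ alone. Elements of $X$ are real analytic, and $\norm{u}_{\mathcal{G}^\lambda}\leq2\pi\norm{u}_X$ by the triangle inequality. The formula $2\cos a\cos b=\cos(a+b)+\cos(a-b)$ gives $\norm{uv}_X\leq\norm{u}_X\norm{v}_X$. Thus $X$ is a Banach algebra and $S$ is a subalgebra.

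Let $V(s):=(s,s^3,s^5)$, viewed as a row. For $u\in X$ define the odd polynomial
\begin{equation}\label{eq:f}
 f_u(s):=\frac{4}{15}\det\begin{pmatrix}V(s)\\ {[V(u)]_{0,1}}\\ {[V(u)]_{1,0}}\end{pmatrix},
\end{equation}
where Fourier coefficients are taken entry by entry. The factor $\frac4{15}$ serves only to match the constant in \eqref{eq:mode}. Theorem \ref{thm:main} will follow from the next proposition and Lemma \ref{lem:mode}.

\begin{proposition}\label{prop:exist}
There are $\eps_0>0$, $h\in S$ and functions $\Psi_\eps\in X$, $|\eps|\leq\eps_0$, such that
\begin{equation}\label{eq:pde}
 (1+\Delta)\Psi_\eps=f_{\Psi_\eps}(\Psi_\eps)
\end{equation}
and
\begin{equation}\label{eq:exp}
 \Psi_\eps=\cos y+\eps\bigl(\cos x+h(y)\bigr)+O(\eps^2)\quad\text{in }X.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:exist}}\label{ssec:exist}
We use the inverse function theorem \cite[Chapter XIV, \S1]{Lang}: if $G$ is a $C^2$ map of a Banach space into itself and $DG(u_0)$ has a bounded inverse, then $G$ restricts to a $C^2$ diffeomorphism between neighborhoods of $u_0$ and $G(u_0)$.

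\subsubsection{Setup}
Define $R:X\to X$ by
\[
 [Ru]_{0,1}=[Ru]_{1,0}=0,\qquad [Ru]_{k,l}=\frac{[u]_{k,l}}{1-k^2-l^2}\quad\text{for all other }(k,l).
\]
Then $\norm{Ru}_X\leq\norm{u}_X$ and $R(S)\subset S$. Moreover, $(1+\Delta)Ru=u$ whenever $[u]_{0,1}=[u]_{1,0}=0$. Set
\[
 N:X\to X,\qquad N(u):=R\bigl(f_u(u)\bigr).
\]
This map is built from finitely many sums, products and bounded linear maps, so it is smooth.

Since the determinant is linear in its first row,
\begin{equation}\label{eq:coeff}
 [f_u(u)]_{k,l}=\frac{4}{15}\det\begin{pmatrix}{[V(u)]_{k,l}}\\ {[V(u)]_{0,1}}\\ {[V(u)]_{1,0}}\end{pmatrix}.
\end{equation}
For $(k,l)=(0,1)$ and $(k,l)=(1,0)$ two rows coincide, and the coefficient is zero. Therefore
\begin{equation}\label{eq:key}
 (1+\Delta)N(u)=f_u(u)\qquad\text{for every }u\in X.
\end{equation}

\subsubsection{Inversion Argument}
At $u=\cos y$ the last row in \eqref{eq:f} is zero, because $[\,\cdot\,]_{1,0}$ vanishes on $S$. Hence $N(\cos y)=0$. For the same reason, when we compute $L:=DN(\cos y)$ by differentiating row by row, only the derivative of the last row contributes:
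\begin{equation}\label{eq:L}
 Lv=\frac{4}{15}\,R\det\begin{pmatrix}V(\cos y)\\ {[V(\cos y)]_{0,1}}\\ {[V'(\cos y)\,v]_{1,0}}\end{pmatrix}.
\end{equation}
The first row has entries in $S$ and the other two rows are constant, so $Lv\in S$ for all $v\in X$. If $v\in S$, then the last row is zero, so $Lv=0$. It follows that $L^2=0$, and $I-L$ has the bounded inverse $I+L$.

The map $I-N$ fixes $\cos y$, and by the inverse function theorem it has a $C^2$ local inverse there. For small $|\eps|$ let
\begin{equation}\label{eq:Psi}
 \Psi_\eps:=(I-N)^{-1}(\cos y+\eps\cos x),\qquad\text{so that}\qquad \Psi_\eps=\cos y+\eps\cos x+N(\Psi_\eps).
\end{equation}
Applying $1+\Delta$ and using \eqref{eq:key} gives \eqref{eq:pde}. The curve $\eps\mapsto\Psi_\eps\in X$ is $C^2$, with value $\cos y$ and derivative $(I+L)\cos x$ at $\eps=0$. Taylor's formula gives \eqref{eq:exp} with $h:=L\cos x\in S$.\qed

\subsection{Non-triviality of the Solutions}\label{ssec:nontriv}
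The second order coefficient in \eqref{eq:mode} can be read off from the first order expansion \eqref{eq:exp}, without computing $h$.

\begin{lemma}\label{lem:mode}
The functions of Proposition \ref{prop:exist} satisfy $[\Psi_\eps]_{1,4}=-\frac{1}{128}\eps^2+O(\eps^3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and the algebra property,
\[
 V(\Psi_\eps)=V(\cos y)+\eps V'(\cos y)h(y)+\eps V'(\cos y)\cos x+O(\eps^2)\quad\text{in }X^3.
\]
The first two terms on the right do not depend on $x$. We have $[V(\cos y)]_{0,1}=(1,\frac34,\frac58)$ and
\[
 V'(\cos y)=(1,3\cos^2y,5\cos^4y)=\bigl(1,\tfrac32,\tfrac{15}8\bigr)+\bigl(0,\tfrac32,\tfrac52\bigr)\cos2y+\bigl(0,0,\tfrac58\bigr)\cos4y.
\]
Consequently
\begin{equation}\label{eq:rows}
\begin{aligned}
 {[V(\Psi_\eps)]_{1,4}}&=\eps\bigl(0,0,\tfrac58\bigr)+O(\eps^2),\\
 {[V(\Psi_\eps)]_{0,1}}&=\bigl(1,\tfrac34,\tfrac58\bigr)+O(\eps),\\
 {[V(\Psi_\eps)]_{1,0}}&=\eps\bigl(1,\tfrac32,\tfrac{15}8\bigr)+O(\eps^2).
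\end{aligned}
\end{equation}
Taking the $(1,4)$ coefficient of \eqref{eq:pde} and inserting these rows in \eqref{eq:coeff}, we obtain
\[
 -16\,[\Psi_\eps]_{1,4}=\frac4{15}\cdot\frac58\cdot\Bigl(\frac32-\frac34\Bigr)\eps^2+O(\eps^3)=\frac{\eps^2}{8}+O(\eps^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_\eps(s):=-s+f_{\Psi_\eps}(s)$. This is an odd polynomial of degree at most five, and by \eqref{eq:rows} its coefficient of $s^5$ is $\frac\eps5+O(\eps^2)$. Now \eqref{eq:semilinear} is \eqref{eq:pde}, and \eqref{eq:close} follows from \eqref{eq:exp}. Since $\ip{u,\cos x\cos4y}=\pi^2[u]_{1,4}$, Lemma \ref{lem:mode} gives \eqref{eq:mode}.

After decreasing $\eps_0$, the polynomial $F_\eps$ has degree exactly five, and both $\Psi_\eps$ and $\Delta\Psi_\eps$ have a nonzero $(1,4)$ coefficient. Thus neither function lies in $\ker\Lin_K$. Finally, $\Psi_\eps$ contains both modes $\cos x$ and $\cos y$ by \eqref{eq:Psi}, so the flow is not a shear in any direction.
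\end{proof}

\begin{remark}\label{rem:more}
The following facts are not needed for Theorem \ref{thm:main}.
\begin{enumerate}
 \item Let $p(s)=\frac18s-\frac13s^3+\frac15s^5$, so that $p(\cos y)=\frac1{80}\cos5y-\frac1{48}\cos3y$. By \eqref{eq:rows}, $f_{\Psi_\eps}=\eps p+O(\eps^2)$ coefficient by coefficient, and by \eqref{eq:L},
 \[
  h=R\bigl(p(\cos y)\bigr)=\tfrac1{384}\cos3y-\tfrac1{1920}\cos5y.
 \]
 Our family therefore agrees with that of \cite{CZEW} to first order in $\eps$.

 \item The proof of Proposition \ref{prop:exist} uses only that the entries of $V$ are real polynomials. For $V(s)=(s,s^3,P(s))$ and $l\neq0,2$, the first row in \eqref{eq:rows} is replaced by $[V(\Psi_\eps)]_{1,l}=\eps\,(0,0,[P'(\cos y)]_{0,l})+O(\eps^2)$. The same computation then gives
 \[
  [\Psi_\eps]_{1,l}=-\frac{[P'(\cos y)]_{0,l}}{5l^2}\,\eps^2+O(\eps^3).
 \]
 Every cosine polynomial has the form $P'(\cos y)$, so finitely many of these leading coefficients can be chosen freely.
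\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BM15}
J.~Bedrossian and N.~Masmoudi.
Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:195--300, 2015.

\bibitem{CS12}
A.~Choffrut and V.~\v{S}ver\'ak.
Local structure of the set of steady-state solutions to the 2D incompressible Euler equations.
\emph{Geom. Funct. Anal.}, 22:136--201, 2012.

\bibitem{CDG21}
P.~Constantin, T.~D. Drivas, and D.~Ginsberg.
Flexibility and rigidity in steady fluid motion.
\emph{Comm. Math. Phys.}, 385:521--563, 2021.

\bibitem{CZEW}
M.~Coti~Zelati, T.~M. Elgindi, and K.~Widmayer.
Stationary structures near the Kolmogorov and Poiseuille flows in the 2d Euler equations.
\emph{Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2007.11547.

\bibitem{Elg}
T.~M. Elgindi.
Dynamics of ideal fluid flows.
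arXiv:2511.16254, 2025.

\bibitem{HHY}
S.~He, Y.~Huang, and J.~Yang.
Fast separation of Euler and Navier--Stokes flows in two dimensions.
arXiv:2610.20540, 2026.

\bibitem{Kur}
M.~Kuranishi.
New proof for the existence of locally complete families of complex structures.
In \emph{Proceedings of the Conference on Complex Analysis (Minneapolis, 1964)}, pages 142--154. Springer, 1965.

\bibitem{Lang}
S.~Lang.
\emph{Real and Functional Analysis}.
Springer, third edition, 1993.

\bibitem{LZ11}
Z.~Lin and C.~Zeng.
Inviscid dynamical structures near Couette flow.
\emph{Arch. Ration. Mech. Anal.}, 200:1075--1097, 2011.

\bibitem{Nua}
M.~Nualart.
On zonal steady solutions to the 2D Euler equations on the rotating unit sphere.
arXiv:2201.05522, 2022.

\bibitem{Sze}
G.~Szeg\H{o}.
\emph{Orthogonal Polynomials}.
American Mathematical Society, fourth edition, 1975.

\bibitem{WZZuo}
F.~Wang, X.~Zhu, and B.~Zuo.
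Stability and instability of first Laplacian eigenstates for the Euler equation on a square 2-torus.
arXiv:2612.33924, 2026.

\bibitem{WZZ20}
D.~Wei, Z.~Zhang, and W.~Zhao.
Linear inviscid damping and enhanced dissipation for the Kolmogorov flow.
\emph{Adv. Math.}, 362:106963, 2020.

\end{thebibliography}

\end{document}
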